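# Attention Before Social Learning: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent learns about a binary state at a posterior-separable cost, knowing that she will then see a peer's guess for free. Dasaratha and He (2026) show that she learns weakly less when the peer is more accurate. They also show that, outside one knife-edge case, she ignores the peer whenever she pays for information. We give a simpler proof of both results and of the threshold rule behind them. We sort the agent's decision rules by whether they respond to the peer, and bound the net payoff of each kind by a constant. The results are the equality cases of these two bounds.

## 1 Introduction

Someone who is about to hear another person's opinion must decide how hard to study the question first. A radiologist may read a scan knowing that a colleague's verdict is on its way, and an editor may read a submission while a referee report is pending. In both cases, the later advice can make the earlier effort redundant.

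Dasaratha and He (2026) derive two predictions for this situation and test them in an experiment. *Attention Substitution* says that a more accurate peer leads to weakly less attention. *No Integration* says that, except at one level of peer accuracy, an agent who pays for information disregards the peer. Both follow from a threshold rule for optimal attention. This note asks how directly these results can be proved.

The original proof has two stages. The first restricts the agent to symmetric distributions of posteriors. It solves this restricted problem by ruling out ranges of posteriors, separately on each side of the threshold. The second stage averages an arbitrary distribution with its mirror image. It then argues by contradiction that no asymmetric optimum exists below, at, or above the threshold.

We replace both stages with one comparison. A decision rule that responds to the peer nets at most the peer's accuracy. A rule that ignores the peer nets at most the value of working alone. The agent can secure the larger of these two numbers on average, so at an optimum she must net exactly that number after almost every realization of her own signal.

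This comparison covers all information structures and all peer accuracies at once. It requires no restricted problem and no symmetrization, and we never have to determine which posteriors lead the agent to follow the peer.

## 2 Related Literature

The closest work is Dasaratha and He (2026), which contains the only earlier proof that we know. The model, the results, and the quantities $p^*$ and $\hat q$ below are theirs. So is the idea of comparing the two options of copying the peer and working alone, which they carry out posterior by posterior within the symmetric class. Our contribution is to arrange this comparison by decision rule, so that it solves the unrestricted problem in one step.

Attaching a net payoff to each action and posterior is the approach of Caplin and Dean (2013). The Lagrangian lemma of Caplin, Dean, and Leahy (2022) characterizes optimal attention through a hyperplane lying above these net payoffs (see also de Oliveira and Mensch, 2025). The same idea appears in persuasion as concavification (Aumann and Maschler, 1995; Kamenica and Gentzkow, 2011) and as complementary slackness (Dworczak and Kolotilin, 2024). Our bound is a horizontal hyperplane of this kind. Because we write it down and check it directly, the proof invokes none of these results.

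## 3 Setup

The state $\theta\in\{0,1\}$ is uniformly distributed. The agent chooses any signal about $\theta$, observes its realization $s$, and forms the posterior $p=\Pr(\theta=1\mid s)$. Her *attention choice* is the distribution $\pi$ of $p$, which has mean $1/2$. It costs
$$C(\pi)=\mathbb E_{\pi}[c(p)],\qquad c(p)=H(1/2)-H(p).$$
Here $H:[0,1]\to\mathbb R$ is strictly concave, symmetric about $1/2$, and strictly decreasing on $[1/2,1]$. Thus $c$ is strictly convex, $c(p)=c(1-p)$, and $c(p)\ge0$ with equality exactly at $p=1/2$.

She then sees a free binary signal, the peer's guess. Conditional on $\theta$ and $s$, it equals $\theta$ with probability $q\in[1/2,1]$. Finally she guesses the state. Her utility is the probability of a correct guess minus $C(\pi)$.

After seeing $s$, the agent has four *rules* for turning the free signal into a guess:

| Rule | Kind | Accuracy given $s$ |
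|---|---|---|
| Copy the free signal | responds | $q$ |
| Reverse the free signal | responds | $1-q$ |
| Guess $1$ regardless | ignores | $p$ |
| Guess $0$ regardless | ignores | $1-p$ |

A *strategy* consists of a signal and a possibly random choice of rule after each realization. An attention choice is optimal if some optimal strategy induces it. We write $\pi'\preceq\pi$ for the Blackwell order, meaning that a signal inducing $\pi'$ can be obtained by garbling one that induces $\pi$.

## 4 Theoretical Predictions

An agent who buys a binary symmetric signal of precision $x\ge1/2$ and follows it earns $x-c(x)$. Define the value of working alone as
$$\hat q=\sup_{x\in[0,1]}\{x-c(x)\}.$$
Points $x<1/2$ do not affect the supremum, since they do worse than $x=1/2$. By strict concavity there is at most one maximizer, which we call $p^*$. It exists whenever $H$ is continuous, and the remark at the end of the Appendix covers the case where it does not.

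Let $\pi^*$ be the attention choice given by the binary symmetric signal of precision $p^*$, and let $\pi^0$ be the choice of no information. The threshold rule, Lemma 1 in the Appendix, says that the agent chooses $\pi^*$ when $q<\hat q$ and $\pi^0$ when $q>\hat q$. It yields the two predictions of Dasaratha and He (2026).

**Proposition 1 (Attention Substitution).** *Let $1/2\le q<q'\le1$. If $\pi$ is optimal at $q$ and $\pi'$ is optimal at $q'$, then $\pi'\preceq\pi$.*

The comparison holds for every pair of optima, including those at the threshold.

**Proposition 2 (No Integration).** *Let $q\ne\hat q$. Under any optimal strategy with $C(\pi)>0$, the agent ignores the free signal with probability one.*

The table gives the intuition. The accuracy of a responding rule does not depend on $p$, so attention adds to its cost without making it any more accurate.

## 5 Concluding Discussion

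The argument also shows how little No Integration requires. Take any Borel function $c\ge0$ with $c(1/2)=0$, not necessarily convex or symmetric, such that
$$\sup_p\{p-c(p)\}=\sup_p\{1-p-c(p)\}.$$
Call this common value $\hat q$. Responding still nets at most $q-c(p)$, and ignoring still nets at most $\hat q$.

The first supremum is approached by posteriors $p\ge1/2$ and the second by posteriors $p\le1/2$. Any such pair carries a distribution with mean $1/2$, and every distribution with this mean is induced by some signal (Kamenica and Gentzkow, 2011). So the agent can earn arbitrarily close to $\hat q$, and she can earn $q$ by copying. An optimal strategy therefore nets $\max\{q,\hat q\}$ almost surely. It ignores the peer if $q<\hat q$ and costs nothing if $q>\hat q$.

In this larger class, reflecting a distribution of posteriors can change its cost, so the symmetrization step of the original proof is not available.

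## Appendix A: Proofs

**Lemma 1.** *The optimal attention choices are $\pi^*$ if $q<\hat q$, the mixtures of $\pi^*$ and $\pi^0$ if $q=\hat q$, and $\pi^0$ if $q>\hat q$. If $q<\hat q$, every optimal strategy ignores the free signal with probability one.*

*Proof.* Let $v=\max\{q,\hat q\}$. Given any strategy, let $r$ be the accuracy of the chosen rule and put $Y=r-c(p)$, so that the agent's utility is $\mathbb E[Y]$. A responding rule has $r\le q$. An ignoring rule has $r\in\{p,1-p\}$, and hence $c(p)=c(r)$. Therefore
$$
\begin{aligned}
Y&\le q-c(p)\le q\le v &&\text{if she responds,}\\
Y&=r-c(r)\le\hat q\le v &&\text{if she ignores.}
\end{aligned}
$$

Copying without paying attention earns $q$, and following a binary symmetric signal of precision $x$ earns $x-c(x)$. So an optimal strategy has $\mathbb E[Y]\ge v$, which forces $Y=v$ almost surely. The applicable line above then holds with equality throughout. That is, almost surely either

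- **(a)** she responds, $q=v$, and $p=1/2$; or
- **(b)** she ignores, $\hat q=v$, and $r=p^*$, so that $p\in\{p^*,1-p^*\}$.

Since $\mathbb E[p]=1/2$, the posteriors $p^*$ and $1-p^*$ are equally likely. Thus $\pi=\alpha\pi^*+(1-\alpha)\pi^0$ for some $\alpha\in[0,1]$. If $q<\hat q$, only (b) is possible, so she ignores the free signal and $\pi=\pi^*$. If $q>\hat q$, only (a) is possible, so $\pi=\pi^0$.

Conversely, randomizing between the two strategies above, with $x=p^*$, induces $\alpha\pi^*+(1-\alpha)\pi^0$ and earns $\alpha\hat q+(1-\alpha)q$. This equals the upper bound $v$ in each listed case. ∎

*Proof of Proposition 1.* If $q'>\hat q$, then $\pi'=\pi^0\preceq\pi$. Otherwise $q<\hat q$, so $\pi=\pi^*$. Then $\pi'$, being a mixture of $\pi^*$ and $\pi^0$, is obtained by erasing the signal with a fixed probability. ∎

*Proof of Proposition 2.* Since $C(\pi^0)=0$, a positive cost rules out $q>\hat q$. Hence $q<\hat q$, and the last sentence of Lemma 1 applies. ∎

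**Remark.** Dasaratha and He take the existence of $p^*$ as given, but the assumptions allow it to fail when $H$ jumps at the endpoints. An example is $H(p)=p(1-p)$ on $(0,1)$ with $H(0)=H(1)=-1$, where $\hat q=3/4$ is not attained. Whenever $\hat q$ is not attained, the derivation of $Y=v$ is unchanged, while ignoring always gives $Y<\hat q$. Only (a) remains. There is then no optimum for $q<\hat q$, and $\pi^0$ is the only optimum for $q\ge\hat q$. Both propositions therefore hold without any continuity assumption.
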